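\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bL}{\mathbb L}
\newcommand{\bN}{\mathbb N}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bc}{\mathbf c}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\br}{\mathbf r}
\newcommand{\bs}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
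\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\udim}{\underline{dim}}

\begin{document}
\title{A socle recursion for translation quiver varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Mozgovoy's theorem that translation quiver
varieties have Tate motivic classes. The classes of the varieties of
nilpotent modules over a mesh algebra with a prescribed socle satisfy a
triangular system of linear equations, so they are polynomials in the
Lefschetz class. The theorem follows by the Harder--Narasimhan recursion
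and duality. For the nilpotent quiver varieties the argument does not
require smoothness of the ambient moduli space.
\end{abstract}

\maketitle

\section{Introduction}

Translation quiver varieties were introduced by Mozgovoy \cite{Moz} as a
common generalization of Nakajima quiver varieties \cite{Nak94} and of
graded and cyclic quiver varieties \cite{Nak04}. The main result of
\cite{Moz} is that their motivic classes are Tate. In this paper we derive
it from a double count of semisimple submodules.

Let $Q$ be a quiver with an automorphism $\tau$, let $\chi$ be its
Euler--Ringel form and let $\Pi$ be the associated mesh algebra over $\bC$
(see \S\ref{sec:conv}). For $\tau=\mathrm{id}$ this is the preprojective
algebra. A dimension vector $\bv$ and a $\bv$-generic stability parameter
$\theta$ determine the moduli space $\cM_\theta(\bv)$ of stable
$\Pi$-modules and its subvariety $\cL_\theta(\bv)$ of nilpotent modules.
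The framed varieties $\cM(\bv,\bw)$ and $\cL(\bv,\bw)$ arise in this way
from a larger quiver, and they satisfy the hypotheses of both theorems
below (see \S\ref{sec:framed}). We write $\bL=[\bA^1]$ and denote the
duality of motivic classes by $x\mapsto x^\vee$.

\begin{theorem}[\cite{Moz}]\label{th:geom}
Let $\theta$ be $\bv$-generic and $\tau$-invariant, and let
$\bv^\tau\ne\bv$. Then $\cM_\theta(\bv)$ is smooth of dimension
$d=1-\chi(\bv,\bv+\bv^\tau)$ at every point, the varieties
$\cM_\theta(\bv)$ and $\cL_\theta(\bv)$ are pure, and
\[
[\cL_\theta(\bv)]^\vee=\bL^{-d}[\cM_\theta(\bv)].
\]
\end{theorem}

This is the easier of the two results. We include its proof, which follows
standard lines, to keep the paper self-contained. Our subject is the next
theorem. A class is called \emph{Tate} if it belongs to $\bZ[\bL^{\pm1}]$.
As in \cite[\S5.1]{Moz}, this is understood in the Grothendieck ring of
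varieties with $\bL$ and all $\bL^n-1$ inverted.

\begin{theorem}\label{th:main}
Let $\theta$ be $\bv$-generic and $\tau$-invariant. Then the class of
$\cL_\theta(\bv)$ is Tate. If $\cM_\theta(\bv)$ is smooth and
equidimensional, for example if $\bv^\tau\ne\bv$, then its class is Tate as
well. In particular, the classes of $\cM(\bv,\bw)$ and $\cL(\bv,\bw)$ are
Tate.
\end{theorem}

For Nakajima quiver varieties there are explicit formulas due to Hausel
\cite{Hau}, Wyss \cite{Wys} and Bozec, Schiffmann and Vasserot \cite{BSV}.
For $\bv^\tau\ne\bv$ the theorem is proved in \cite[\S6.4]{Moz}. That proof
identifies the fixed loci of a torus with quiver varieties of a covering
quiver, computes their tangent weights and reduces to a repetition quiver.
It then uses wall-crossing in a Hall algebra, a comparison of two cuts of a
potential and the classification of representations of type $A_\infty$.
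A second proof \cite[\S6.5]{Moz}, modelled on \cite{Nak04}, applies to
framed varieties only. It removes the socle of a module along one
$\tau$-orbit of vertices, and it also relies on the description of the
fixed loci, in order to make the quiver acyclic.

Our proof stays with the given quiver and does not determine any fixed
locus. We count nilpotent modules $E$ together with a semisimple submodule
$N$. For a given $E$, the submodules $N$ form a Grassmannian of the socle
of $E$. For a given quotient $M=E/N$, the modules $E$ form a vector space,
and the mesh relation makes its dimension depend only on dimension vectors
and on the socle of $M$. So both counts are expressed through the strata on
which the socle is constant. A nonzero nilpotent module has a nonzero
socle, and therefore the resulting equations determine the classes of all
the strata (Proposition~\ref{pr:socle}). Loops and oriented cycles need no
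special treatment. The Harder--Narasimhan recursion now gives
$[\cL_\theta(\bv)]$, and duality gives $[\cM_\theta(\bv)]$.

The closest earlier argument is that of G\"osmann and Reineke
\cite[Theorem~2.2]{GR}, who apply this double count to quivers without
relations. There the dimension of the vector space is independent of $M$,
and the individual strata are eliminated from the recursion. What we add
is that the count survives the mesh relation if the strata are kept in the
induction. The link between extensions and socles is the one behind
\cite{Nak04} and \cite[\S6.5]{Moz}, used here at all vertices at once. The
Harder--Narasimhan step follows \cite{Rei} and \cite[\S5.6]{Moz}. Duality
is used in \cite{BSV} and \cite[\S6.6]{Moz} in the opposite direction, to
pass from $\cM$ to $\cL$.

Both theorems are proved by the end of \S\ref{sec:torus}.
Section~\ref{sec:integral} is a complement: for framed varieties the double
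count can be made on the moduli space itself, and it gives
$[\cL(\bv,\bw)]\in\bZ[\bL]$ with nothing inverted.

\section{Translation quiver varieties}

\subsection{Conventions}\label{sec:conv}
Varieties are defined over $\bC$; they are reduced, but may be reducible or
empty. The quiver $Q$ may be infinite, but it has finitely many arrows
between any two vertices. Its twisted double $\Ga$ has the same vertices,
the arrows of $Q$, and one more arrow $a^*:\tau j\to i$ for each $a:i\to j$
in $Q$. For $a\in Q_1$ put
\[
\sigma a=a^*,\qquad \sigma a^*=\tau a,\qquad \eps(a)=1,\qquad \eps(a^*)=-1 .
\]
Then $\sigma$ permutes $\Ga_1$, takes an arrow $i\to j$ to an arrow
$\tau j\to i$, and changes the sign of $\eps$. We extend $\tau$ to an
automorphism of $\Ga$ by $\tau a=\sigma^2a$. The quivers $\Ga$ obtained in
this way are the translation quivers with a cut of \cite{Moz}.

A \emph{module} over the mesh algebra $\Pi$ is a representation $M$ of
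$\Ga$, of finite total dimension, such that
\begin{equation}\label{eq:mesh}
\sum_{a:\,i\to j}\eps(a)M_aM_{\sigma a}=0\qquad\text{for every }j\in\Ga_0 .
\end{equation}
Sums over arrows run over $\Ga_1$ unless stated otherwise. The twist
$M^\tau$ is given by $M^\tau_i=M_{\tau i}$ and $M^\tau_a=M_{\tau a}$.
Likewise $x^\tau_i=x_{\tau i}$ for $x\in\bR^{\Ga_0}$. Dimension vectors
have finite support and are ordered componentwise. We put
$|\bv|=\sum_i\bv_i$ and
\[
\chi(\bm,\bn)=\bm\cdot\bn-\sum_{(a:i\to j)\in Q_1}\bm_i\bn_j,\qquad
\rho(\bm,\bn)=\sum_{(a:i\to j)\in\Ga_1}\bm_i\bn_j-\bm^\tau\cdot\bn .
\]
Splitting $\Ga_1$ into the arrows $a$ and $a^*$ gives
$\rho(\bv,\bv)=\bv\cdot\bv-\chi(\bv,\bv+\bv^\tau)$.

A module $M$ is \emph{nilpotent} if all sufficiently long paths act by
zero, or equivalently all paths of length $\dim M$. This property passes
to submodules, quotients and extensions. The \emph{socle} $\soc M$ of a
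nilpotent module is the graded subspace killed by all arrows. It is nonzero
if $M\ne0$.

\subsection{Extensions}
For modules $M,N$ consider the linear map
\begin{gather*}
d_{M,N}:\bigoplus_{a:\,i\to j}\Hom(M_i,N_j)\to\bigoplus_j\Hom(M_{\tau j},N_j),\\
(d_{M,N}\xi)_j=\sum_{a:\,i\to j}\eps(a)\,(N_a\xi_{\sigma a}+\xi_aM_{\sigma a}).
\end{gather*}
The block matrices
\begin{equation}\label{eq:block}
E_a=\begin{pmatrix}N_a&\xi_a\\0&M_a\end{pmatrix}
\end{equation}
satisfy \eqref{eq:mesh} if and only if $d_{M,N}\xi=0$. Moreover, $d_{M,M}$
is the differential at $M$ of the equations~\eqref{eq:mesh}.

\begin{lemma}[cf.\ \cite{CB} and {\cite[\S3.4]{Moz}}]\label{lm:coker}
The cokernel of $d_{M,N}$ is dual to $\Hom(N,M^\tau)$. Hence
\[
\dim\Ker d_{M,N}=\rho(\udim M,\udim N)+\dim\Hom(N,M^\tau).
\]
\end{lemma}

\begin{proof}
By the trace pairing, a linear form on the target is a family
$\varphi_j:N_j\to M_{\tau j}$. Replacing $a$ by $\sigma a$ in the terms
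$\eps(a)\xi_aM_{\sigma a}$, we get
\[
\sum_j\operatorname{tr}\bigl(\varphi_j(d_{M,N}\xi)_j\bigr)
=\sum_{a:\,i\to j}\eps(a)\operatorname{tr}
\bigl((\varphi_jN_a-M_{\tau a}\varphi_i)\,\xi_{\sigma a}\bigr).
\]
This vanishes for all $\xi$ exactly when $\varphi$ is a homomorphism
$N\to M^\tau$. Finally, $\rho(\udim M,\udim N)$ is the dimension of the
source minus that of the target.
\end{proof}

\subsection{Moduli spaces}\label{sec:moduli}
Let $\cR(\bv)$ be the affine variety of module structures on
$\bC^\bv=\bigoplus_i\bC^{\bv_i}$, with its action of
$\GL_\bv=\prod_i\GL_{\bv_i}$. The nilpotent modules form a closed
subvariety $\La(\bv)$.

Fix $\theta\in\bR^{\Ga_0}$. The slope of $\bv\ne0$, or of a module of this
dimension, is $\mu(\bv)=\theta\cdot\bv/|\bv|$. A nonzero module is
semistable (stable) if the slopes of its nonzero proper submodules are at
most (less than) its own. If $\theta^\tau=\theta$, then the
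autoequivalence $M\mapsto M^\tau$ preserves slopes. We write
$\cR_\theta(\bv)\subset\cR(\bv)$ and $\La_\theta(\bv)\subset\La(\bv)$ for
the semistable loci. They are open, because having a submodule of a given
dimension vector is a closed condition.

Assume that $\theta$ is \emph{$\bv$-generic}, that is, $\bv\ne0$ and
$\mu(\bu)\ne\mu(\bv)$ for $0<\bu<\bv$. Then all points of
$\cR_\theta(\bv)$ are stable. By \cite{King} there is a geometric quotient
$\cM_\theta(\bv)=\cR_\theta(\bv)/\GL_\bv$, and the natural morphism
\[
\pi:\cM_\theta(\bv)\to\cM_0(\bv)=\Spec\bC[\cR(\bv)]^{\GL_\bv}
\]
is projective. (King works with integral parameters, but the finitely many
strict inequalities between $\mu(\bu)$ and $\mu(\bv)$ can be realized by
one.) The points of $\cM_0(\bv)$ are the semisimple modules, and $\pi$ is
semisimplification. So the locus of nilpotent modules is the projective
variety $\cL_\theta(\bv)=\pi^{-1}(0)$.

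\begin{lemma}\label{lm:bundle}
If $\theta$ is $\bv$-generic, then $\GL_\bv=\Gm\times G$ for a subgroup
$G$, and $\cR_\theta(\bv)\to\cM_\theta(\bv)$ is a Zariski locally trivial
principal $G$-bundle.
\end{lemma}

\begin{proof}
Genericity forces $\bv$ to be indivisible, so $\sum_ik_i\bv_i=1$ for some
integers $k_i$. The kernel $G$ of the character $\prod_i\det(g_i)^{k_i}$ is
a complement to the scalars. A stable module has only scalar
automorphisms, so $G$ acts freely. By Luna's slice theorem \cite{Luna} the
quotient map is a principal $G$-bundle in the \'etale topology. Its product
with $\Gm$ is a principal $\GL_\bv$-bundle and thus has Zariski local
sections. They project to sections of the $G$-bundle.
\end{proof}

\begin{proposition}\label{pr:smooth}
If $\theta$ is $\bv$-generic, $\theta^\tau=\theta$ and $\bv^\tau\ne\bv$,
then $\cM_\theta(\bv)$ is smooth of dimension $1-\chi(\bv,\bv+\bv^\tau)$ at
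every point.
\end{proposition}

\begin{proof}
For $M\in\cR_\theta(\bv)$, the modules $M$ and $M^\tau$ are stable of the
same slope and have different dimension vectors. Hence $\Hom(M,M^\tau)=0$,
and $d_{M,M}$ is surjective by Lemma~\ref{lm:coker}. So $\cR_\theta(\bv)$
is smooth of dimension $\rho(\bv,\bv)$. Now apply Lemma~\ref{lm:bundle},
where $\dim G=\bv\cdot\bv-1$.
\end{proof}

\subsection{Framed varieties}\label{sec:framed}
We recall the construction from \cite[\S2.7, \S4.3]{Moz}. Given
$\bw\in\bN^{\Ga_0}$, enlarge $Q$ to a quiver $\hat Q$ by adding vertices
$*_n$, for $n\in\bZ$, and $\bw_{\tau^ni}$ arrows $*_n\to i$, for
$i\in Q_0$. Extend $\tau$ by sending $*_n$ to $*_{n-1}$ and the $k$-th arrow
$*_n\to i$ to the $k$-th arrow $*_{n-1}\to\tau i$. Let $\hat\Pi$ be the
mesh algebra of $(\hat Q,\tau)$. Extend $\bv$ to $\hat\bv$ by $1$ at
$*=*_0$ and by $0$ at the other new vertices. Let $\hat\theta$ be $1$ at
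the new vertices and $0$ on $Q_0$. Then
\[
\cM(\bv,\bw)=\cM_{\hat\theta}(\hat\bv),\qquad
\cL(\bv,\bw)=\cL_{\hat\theta}(\hat\bv).
\]
A vector $0<\bu<\hat\bv$ has slope $0$ or $1/|\bu|$, while $\hat\bv$ has
slope $1/|\hat\bv|$. So $\hat\theta$ is $\hat\bv$-generic, and a module $M$
of dimension $\hat\bv$ is stable if and only if $M_*$ generates it.
Clearly $\hat\theta^\tau=\hat\theta$. The vector $\hat\bv^\tau$ is
$\bv^\tau$ extended by $1$ at $*_1$, so it differs from $\hat\bv$. Thus
Proposition~\ref{pr:smooth} applies, and the dimension of $\cM(\bv,\bw)$ is
$\bw\cdot(\bv+\bv^\tau)-\chi(\bv,\bv+\bv^\tau)$.

\section{Motivic classes}

\subsection{Grothendieck rings}\label{sec:rings}
Let $K$ be the Grothendieck ring of varieties, let $K'=K[\bL^{-1}]$, and
let $K''$ be obtained from $K'$ by inverting $\bL^n-1$ for all $n\ge1$. We
use the following standard facts.
\begin{enumerate}
\item A Zariski locally trivial fibration with base $B$ and fibre $F$ has
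class $[B][F]$. A bijective morphism $X\to Y$ gives $[X]=[Y]$
\cite[\S2]{Bri}.
\item The virtual Poincar\'e polynomial is a ring homomorphism
$K\to\bZ[t]$ with $\bL\mapsto t^2$.
\item There is a ring involution $x\mapsto x^\vee$ of $K'$ such that
$\bL^\vee=\bL^{-1}$ and $[X]^\vee=\bL^{-\dim X}[X]$ for smooth connected
projective $X$ \cite[Corollary~3.4]{Bit}. It extends to $K''$, since
$(\bL^n-1)^\vee=-\bL^{-n}(\bL^n-1)$.
\end{enumerate}
The class $[\GL_\bv]=\prod_i\prod_{0\le k<\bv_i}(\bL^{\bv_i}-\bL^k)$ is
invertible in $K''$. The variety $\Gr(\br,\bv)$ of graded subspaces of
dimension $\br$ in $\bC^\bv$ has class
\[
\qb\bv\br=\prod_{i:\,\br_i>0}\qb{\bv_i}{\br_i}\in\bZ[\bL].
\]
The factors are Gaussian binomial coefficients, taken to be zero if
$\bv_i<\br_i$.

\subsection{Varieties of extensions}
Let $\bv=\bm+\bn$, and let $X\subset\cR(\bn)$ and $Y\subset\cR(\bm)$ be
locally closed subvarieties invariant under base change. Let
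$X*Y\subset\cR(\bv)\times\Gr(\bn,\bv)$ consist of the pairs $(E,U)$ such
that $U$ is a submodule of $E$ isomorphic to a point of $X$ and $E/U$ is
isomorphic to a point of $Y$.

\begin{lemma}\label{lm:ext}
If $\dim\Hom(N,M^\tau)=h$ for all $N\in X$ and $M\in Y$, then in $K$
\[
[X*Y]=\qb\bv\bn\,\bL^{\rho(\bm,\bn)+h}\,[X]\,[Y].
\]
\end{lemma}

\begin{proof}
The projection $X*Y\to\Gr(\bn,\bv)$ is $\GL_\bv$-equivariant. It is Zariski
locally trivial, because the orbit map $\GL_\bv\to\Gr(\bn,\bv)$ has local
sections. Its fibre consists of the matrices \eqref{eq:block} with
$N\in X$, $M\in Y$ and $\xi\in\Ker d_{M,N}$. By Lemma~\ref{lm:coker} these
kernels have constant dimension $\rho(\bm,\bn)+h$, so they form a vector
bundle over $X\times Y$.
\end{proof}

The exponent is nonnegative unless $X$ or $Y$ is empty. Terms that contain
the class of an empty variety are read as zero.

\subsection{Socle recursion}
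Let $\La(\bv,\bs)\subset\La(\bv)$ be the locus where $\udim\soc M=\bs$. It
is defined by rank conditions, so it is locally closed and the spaces
$(\soc M)_i$ form vector bundles over it.

\begin{proposition}\label{pr:socle}
For $0<\br\le\bv$ we have in $K$
\begin{equation}\label{eq:socle}
\sum_{\br\le\bs\le\bv}\qb\bs\br[\La(\bv,\bs)]
=\qb\bv\br\sum_{0\le\bs\le\bv-\br}
\bL^{\rho(\bv-\br,\br)+\br\cdot\bs^\tau}[\La(\bv-\br,\bs)].
\end{equation}
All the classes $[\La(\bv,\bs)]$ and $[\La(\bv)]$ belong to $\bZ[\bL]$.
\end{proposition}

\begin{proof}
Let $Z$ be the variety of pairs $(E,U)\in\La(\bv)\times\Gr(\br,\bv)$ with
$U\subset\soc E$. Over $\La(\bv,\bs)$ it is a fibre product of Grassmann
bundles, with fibre $\Gr(\br,\bs)$. So $[Z]$ is the left-hand side
of~\eqref{eq:socle}.

Let $N\in\cR(\br)$ be the module on which all arrows act by zero. An
extension of a module $M$ by $N$ is nilpotent if and only if $M$ is, so
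\[
Z=\bigsqcup_\bs\ \{N\}*\La(\bv-\br,\bs).
\]
A homomorphism $N\to M^\tau$ is an arbitrary family of linear maps
$N_i\to(\soc M)_{\tau i}$. Hence $\dim\Hom(N,M^\tau)=\br\cdot\bs^\tau$ for
$M\in\La(\bv-\br,\bs)$, and Lemma~\ref{lm:ext} gives the right-hand side.

For the last claim we use induction on $|\bv|$, starting with the point
$\La(0)$. Let $\bv\ne0$. The right-hand side of \eqref{eq:socle} lies in
$\bZ[\bL]$ by the inductive hypothesis. The left-hand side is
$[\La(\bv,\br)]$ plus terms with $\bs>\br$. Descending induction on $\br$
gives $[\La(\bv,\br)]\in\bZ[\bL]$ for all $\br\ne0$. The remaining stratum
$\La(\bv,0)$ is empty.
\end{proof}

\subsection{Semistable modules}
Every module $E\ne0$ has a unique semistable submodule $N$ such that all
nonzero submodules of $E/N$ have slope less than $\mu(N)$. Moreover,
$\mu(N)$ is the largest slope of a nonzero submodule of $E$. This $N$ is
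the first term of the Harder--Narasimhan filtration, see
\cite[\S2]{Rei}.

\begin{proposition}\label{pr:HN}
If $\theta^\tau=\theta$, then $[\La_\theta(\bv)]\in\bZ[\bL]\subset K$ for
all $\bv\ne0$.
\end{proposition}

\begin{proof}
For $c\in\bR\cup\{\infty\}$, let $\La_{<c}(\bv)\subset\La(\bv)$ be the open
subset where all nonzero submodules have slope less than $c$. In
particular, $\La_{<c}(0)$ is a point. Forgetting the submodule defines a
bijective morphism
\[
\bigsqcup_{0<\bu\le\bv,\ \mu(\bu)<c}
\La_\theta(\bu)*\La_{<\mu(\bu)}(\bv-\bu)\to\La_{<c}(\bv).
\]
Let $N\in\La_\theta(\bu)$ and $M\in\La_{<\mu(\bu)}(\bv-\bu)$. Nonzero
quotients of $N$ have slope at least $\mu(\bu)$. Nonzero submodules of
$M^\tau$ have smaller slope, as $\theta^\tau=\theta$. Hence
$\Hom(N,M^\tau)=0$, and Lemma~\ref{lm:ext} gives
\begin{equation}\label{eq:HN}
[\La_{<c}(\bv)]=\sum_{0<\bu\le\bv,\ \mu(\bu)<c}
\qb\bv\bu\,\bL^{\rho(\bv-\bu,\bu)}\,
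[\La_\theta(\bu)]\,[\La_{<\mu(\bu)}(\bv-\bu)].
\end{equation}
We show by induction on $|\bv|$ that $[\La_\theta(\bv)]$ and all
$[\La_{<c}(\bv)]$ lie in $\bZ[\bL]$. The terms with $\bu\ne\bv$ lie there
by the inductive hypothesis, and the term with $\bu=\bv$ is
$[\La_\theta(\bv)]$. For $c=\infty$ the left-hand side is $[\La(\bv)]$, so
$[\La_\theta(\bv)]\in\bZ[\bL]$ by Proposition~\ref{pr:socle}. Then
\eqref{eq:HN} gives the claim for every $c$.
\end{proof}

\begin{corollary}\label{cor:L}
If $\theta$ is $\bv$-generic and $\theta^\tau=\theta$, then
$[\cL_\theta(\bv)]=p(\bL)$ in $K''$ for some $p\in\bZ[q]$.
\end{corollary}

\begin{proof}
By Lemma~\ref{lm:bundle} we have in $K$
\begin{equation}\label{eq:quot}
[\GL_\bv]\,[\cL_\theta(\bv)]=(\bL-1)\,[\La_\theta(\bv)].
\end{equation}
By Proposition~\ref{pr:HN} this reads $g(\bL)[\cL_\theta(\bv)]=f(\bL)$,
with $f,g\in\bZ[q]$ and $g$ monic. Taking virtual Poincar\'e polynomials,
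we see that $g(t^2)$ divides $f(t^2)$. Hence $f=gp$ with $p\in\bZ[q]$, and
we can cancel $g(\bL)$ in $K''$.
\end{proof}

\section{Torus action}\label{sec:torus}

\subsection{Bia\l ynicki-Birula decomposition}
Let $\Gm$ act on a smooth quasi-projective variety $X$, all of whose
components have dimension $d$. For a connected component $F$ of the fixed
locus, let $F^+$ (respectively $F^-$) be the set of points $x$ such that
$tx$ has a limit in $F$ as $t\to0$ (respectively $t\to\infty$).

\begin{theorem}[\cite{BB,Hes}, see also {\cite[\S1.2]{HRV}}]\label{th:BB}
Each $F$ is smooth. The sets $F^\pm$ are locally closed and are Zariski
locally trivial bundles over $F$ with fibres $\bA^{d_F^\pm}$, where
$\dim F+d_F^++d_F^-=d$. For either sign, the components can be numbered so
that every $F_1^\pm\cup\dots\cup F_k^\pm$ is closed in $\bigcup_FF^\pm$.
\end{theorem}

\subsection{Duality}
A variety $Y$ is called \emph{pure} if each $H^k_c(Y)$ is pure of weight
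$k$. The following argument is the one in \cite[\S6.1, \S6.4]{Moz}; see
also \cite{BSV,HRV}.

\begin{proposition}\label{pr:dual}
Let $\theta$ be $\bv$-generic and let $\cM=\cM_\theta(\bv)$ be smooth of
dimension $d$ at every point. Then $\cM$ and $\cL=\cL_\theta(\bv)$ are
pure, and $[\cL]^\vee=\bL^{-d}[\cM]$ in $K'$.
\end{proposition}

\begin{proof}
Let $t\in\Gm$ multiply all arrows by $t$. This preserves \eqref{eq:mesh}
and stability, so $\Gm$ acts on $\cM$ and $\pi$ is equivariant. The
coordinate ring of $\cM_0(\bv)$ is generated by homogeneous elements of
positive degree. Hence, for $y\in\cM_0(\bv)$, the limit of $ty$ always
exists as $t\to0$, and it exists as $t\to\infty$ only for $y=0$. Since
$\pi$ is proper, $tx$ has a limit if and only if $t\pi(x)$ does. Therefore
\[
\cM=\bigsqcup_FF^+,\qquad \cL=\bigsqcup_FF^-.
\]
In particular, each $F$ is closed in $\cL$ and thus projective. We obtain
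\[
[F^-]^\vee=\bL^{-d_F^--\dim F}[F]=\bL^{-d}[F^+],
\]
and summing over $F$ gives the formula. The varieties $F^\pm$ are pure,
being affine space bundles over smooth projective varieties. If a closed
subvariety $Z\subset Y$ and its complement are pure, then so is $Y$, by the
exact sequence $H_c^k(Y\setminus Z)\to H_c^k(Y)\to H_c^k(Z)$. Purity of
$\cM$ and $\cL$ now follows from the last part of Theorem~\ref{th:BB}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:geom} and \ref{th:main}]
Theorem~\ref{th:geom} follows from Propositions \ref{pr:smooth}
and~\ref{pr:dual}. By Corollary~\ref{cor:L} we have
$[\cL_\theta(\bv)]=p(\bL)$. If $\cM_\theta(\bv)$ is smooth and
equidimensional of dimension $d$, then Proposition~\ref{pr:dual} gives
$[\cM_\theta(\bv)]=\bL^dp(\bL^{-1})$. The framed varieties are covered by
\S\ref{sec:framed}.
\end{proof}

The proof is effective: equations \eqref{eq:socle}, \eqref{eq:HN} and
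\eqref{eq:quot} compute $p$.

\section{Framed varieties without denominators}\label{sec:integral}

Fix $\bw$. Let $\lambda(\bv,\bs)\in K$ be the class of the locus in
$\cL(\bv,\bw)$ where $\dim(\soc M)_i=\bs_i$ for all $i\in\Ga_0$. For a
dimension vector $\bu$ on $\Ga$ put
\[
\bc(\bu)_i=\bw_i+\sum_{a:\,j\to i}\bu_j-\bu_i-\bu_{\tau i},\qquad i\in\Ga_0 .
\]

\begin{proposition}
For $0<\br\le\bv$ we have in $K$
\begin{equation}\label{eq:framed}
\sum_{\br\le\bs\le\bv}\qb\bs\br\lambda(\bv,\bs)
=\sum_{0\le\bs\le\bv-\br}\qb{\bc(\bv-\br)+\bs^\tau}{\br}\lambda(\bv-\br,\bs).
\end{equation}
Consequently $[\cL(\bv,\bw)]\in\bZ[\bL]$ already in $K$, and
$[\cM(\bv,\bw)]$ is Tate already in $K'$.
\end{proposition}

\begin{proof}
Following Lusztig (see \cite{Lus}), we use submodules of a projective
module. Let $A$ be the quotient of $\hat\Pi$ by the vertices outside the
support of $\hat\bv$ and by the paths of length $|\hat\bv|$. This algebra
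is finite-dimensional, and its modules of dimension at most $\hat\bv$ are
exactly the nilpotent $\hat\Pi$-modules of these dimensions. Let $J$ be its
arrow ideal and $P=Ae_*$ its projective module at $*$. For $\bu\le\bv$ and
$M\in\cL(\bu,\bw)$, there is a surjection $P\to M$, unique up to a scalar.
So $B\mapsto P/B$ is a bijective morphism onto $\cL(\bu,\bw)$ from the
variety of submodules $B\subset P$ with $\udim P/B=\hat\bu$.

Consider the pairs of submodules $B\subset B'\subset P$ with
\[
\udim P/B=\hat\bv,\qquad \udim B'/B=\br,\qquad JB'\subset B .
\]
For a given $B$, the space $B'/B$ is any graded subspace of dimension $\br$
in $\soc(P/B)$. This gives the left-hand side of \eqref{eq:framed}.

For a given $B'$, the space $B'/B$ is any graded quotient of dimension
$\br$ of $B'/JB'$. Put $\bu=\bv-\br$ and $M=P/B'$, and let $\bs$ be the
dimension vector of $\soc M$ on $\Ga_0$. Let $\br_i>0$ and let $S_i$ be the
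simple $A$-module at $i$. As $\Hom(P,S_i)=0$, the dual of $(B'/JB')_i$ is
\[
\Hom(B',S_i)\simeq\Ext^1_A(M,S_i)=\Ext^1_{\hat\Pi}(M,S_i).
\]
The equality holds because every extension of $M$ by $S_i$ is nilpotent of
dimension at most $\hat\bv$. By \eqref{eq:block}, the last space is the
cokernel of the map $\Hom(M_i,\bC)\to\Ker d_{M,S_i}$ that changes the
splitting. The kernel of this map is $\Hom(M,S_i)=0$. So
Lemma~\ref{lm:coker}, applied to $\hat\Pi$, gives
\[
\dim(B'/JB')_i
=\Bigl(\bw_i+\sum_{a:\,j\to i}\bu_j-\bu_{\tau i}\Bigr)+\bs_{\tau i}-\bu_i
=\bc(\bu)_i+\bs_{\tau i}.
\]
Over each socle stratum these spaces form vector bundles, and our pairs
form a fibre product of their Grassmann bundles. This gives the right-hand
side.

If $\bv\ne0$ and $M\in\cL(\bv,\bw)$, then the line $M_*$ generates $M$ and
so is not in the socle. Hence $\lambda(\bv,0)=0$. Since $\lambda(0,0)=1$,
the induction of Proposition~\ref{pr:socle} shows that all
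$\lambda(\bv,\bs)$ lie in $\bZ[\bL]$. The claim about $\cM(\bv,\bw)$
follows from Theorem~\ref{th:geom}.
\end{proof}

\begin{example}
Let $Q$ have one vertex and one loop, and let $\tau=\mathrm{id}$ and
$\bw=1$. Then $\cL(n,1)$ is the punctual Hilbert scheme of $n$ points in
the plane, and $\bc(\bu)=1$ for all $\bu$. Equation \eqref{eq:framed} gives
\begin{gather*}
\lambda(1,1)=1,\qquad \lambda(2,1)=1+\bL,\qquad
\lambda(3,2)=1,\qquad \lambda(3,1)=\bL+\bL^2,\\
\lambda(4,2)=1+\bL,\qquad \lambda(4,1)=2\bL^2+\bL^3,
\end{gather*}
and the other values with $1\le n\le4$ are zero. Thus
$[\cL(4,1)]=1+\bL+2\bL^2+\bL^3$. Duality yields the familiar class
$\bL^8+\bL^7+2\bL^6+\bL^5$ of the Hilbert scheme of four points in $\bA^2$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB}
A.~Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups},
Ann. of Math. (2) \textbf{98} (1973), 480--497.

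\bibitem{Bit}
F.~Bittner, \emph{The universal Euler characteristic for varieties of
characteristic zero}, Compos. Math. \textbf{140} (2004), 1011--1032,
arXiv:math/0111062.

\bibitem{BSV}
T.~Bozec, O.~Schiffmann and E.~Vasserot, \emph{On the number of points of
nilpotent quiver varieties over finite fields}, Ann. Sci. \'Ec. Norm.
Sup\'er. (4) \textbf{53} (2020), 1501--1544, arXiv:1701.01797.

\bibitem{Bri}
T.~Bridgeland, \emph{An introduction to motivic Hall algebras},
Adv. Math. \textbf{229} (2012), 102--138.

\bibitem{CB}
W.~Crawley-Boevey, \emph{On the exceptional fibres of Kleinian
singularities}, Amer. J. Math. \textbf{122} (2000), 1027--1037.

\bibitem{GR}
L.~G\"osmann and M.~Reineke, \emph{Motives of nullcones of quiver
representations}, SIGMA \textbf{22} (2026), 020, arXiv:2502.02353.

\bibitem{Hau}
T.~Hausel, \emph{Kac's conjecture from Nakajima quiver varieties},
Invent. Math. \textbf{181} (2010), 21--37.

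\bibitem{HRV}
T.~Hausel and F.~Rodriguez-Villegas, \emph{Cohomology of large
semiprojective hyperk\"ahler varieties}, Ast\'erisque \textbf{370} (2015),
113--156, arXiv:1309.4914.

\bibitem{Hes}
W.~H. Hesselink, \emph{Concentration under actions of algebraic groups},
Lecture Notes in Math., vol.~867, Springer, 1981, pp.~55--89.

\bibitem{King}
A.~D. King, \emph{Moduli of representations of finite-dimensional
algebras}, Quart. J. Math. Oxford (2) \textbf{45} (1994), 515--530.

\bibitem{Luna}
D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em.
\textbf{33} (1973), 81--105.

\bibitem{Lus}
G.~Lusztig, \emph{Fermionic form and Betti numbers}, 2000,
arXiv:math/0005010.

\bibitem{Moz}
S.~Mozgovoy, \emph{Translation quiver varieties}, J. Pure Appl. Algebra
\textbf{227} (2023), arXiv:1911.01788. Section numbers refer to the arXiv
version.

\bibitem{Nak94}
H.~Nakajima, \emph{Instantons on ALE spaces, quiver varieties, and
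Kac--Moody algebras}, Duke Math. J. \textbf{76} (1994), 365--416.

\bibitem{Nak04}
H.~Nakajima, \emph{Quiver varieties and $t$-analogs of $q$-characters of
quantum affine algebras}, Ann. of Math. (2) \textbf{160} (2004),
1057--1097.

\bibitem{Rei}
M.~Reineke, \emph{The Harder--Narasimhan system in quantum groups and
cohomology of quiver moduli}, Invent. Math. \textbf{152} (2003), 349--368.

\bibitem{Wys}
D.~Wyss, \emph{Motivic classes of Nakajima quiver varieties},
Int. Math. Res. Not. (2017), 6961--6976, arXiv:1603.03200.

\end{thebibliography}
\end{document}
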